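\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Global rigidity in indefinite and hyperbolic geometry]{Generic global rigidity for pseudo-Euclidean and hyperbolic frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine whether global rigidity is a generic property in spaces of constant curvature with an indefinite metric, with the exception of the Minkowski plane. We show that it is not generic in any such space of dimension at least three, which answers a question left open by Gortler and Thurston. The basic example is $K_{5,5}$, which has both globally rigid and non-globally rigid generic realisations in three-dimensional Minkowski space. We then show that global rigidity is a generic property in hyperbolic space of every dimension and in the de Sitter plane. The proofs treat frameworks as configurations of vectors that may be rescaled or inverted one at a time.
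\end{abstract}

\maketitle

\section{Introduction}

Suppose that some of the distances between finitely many points are known. A basic problem is to decide whether they determine all the others. The data are recorded by a \emph{framework} $(G,p)$, where $G=(V,E)$ is a finite simple graph and $p$ places its vertices in some space. The framework is \emph{globally rigid} if every placement with the same edge lengths has the same distances between all pairs of vertices.

In $\R^d$ this is NP-hard to test \cite{Sax}, so one usually assumes that $p$ is generic. Connelly \cite{Con05} and Gortler, Healy and Thurston \cite{GHT} proved that global rigidity is then a \emph{generic property}: for each graph, either all generic realisations are globally rigid or none is. In the first case $G$ is \emph{generically globally rigid} in $\R^d$. Connelly and Whiteley \cite{CW} carried this over to the sphere by coning.

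Infinitesimal rigidity is projectively invariant, and it passes freely between Euclidean, spherical, hyperbolic and Minkowski geometry \cite{SW}. For global rigidity only part of this is known. Let $\R^{r,s}$ be the pseudo-Euclidean space of signature $(r,s)$.

\begin{thm}[Gortler and Thurston \cite{GT}]\label{thm:GT}
Let $G$ be a graph and let $d=r+s$.
\begin{itemize}
\item[(a)] All generic realisations of $G$ in $\R^{r,s}$ are globally rigid if and only if $G$ is generically globally rigid in $\R^d$.
\item[(b)] Suppose that $G$ is not generically globally rigid in $\R^d$, but has a subgraph on at least $d+1$ vertices which is. Then no generic realisation of $G$ in $\R^{r,s}$ is globally rigid.
\end{itemize}
\end{thm}

Gortler and Thurston obtained corresponding statements in hyperbolic space $\bH^d$. They left open whether the subgraph in (b) is needed, that is, whether global rigidity is always a generic property in these geometries. We show that the answer depends on the geometry. Let $\bS^{r,s}$ be the pseudo-sphere of signature $(r,s)$; this family includes the de Sitter and anti-de Sitter spaces. Let $G_d$ be obtained from $K_{5,5}$ by coning $d-3$ times.

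\begin{thm}\label{thm:neg}
Let $r,s\geq1$ and $d=r+s\geq3$. In each of $\R^{r,s}$ and $\bS^{r,s}$, the graph $G_d$ has a non-empty open set of globally rigid realisations and a non-empty open set of realisations that are not globally rigid. Hence global rigidity is not a generic property in these spaces.
\end{thm}

\begin{thm}\label{thm:pos}
A generic framework $(G,p)$ in $\bH^d$ is globally rigid if and only if $G$ is generically globally rigid in $\R^d$. The same holds, with $d=2$, in the de Sitter plane $\bS^{1,1}$.
\end{thm}

Among the flat spaces and pseudo-spheres, these theorems and the known definite cases leave only the Minkowski plane $\R^{1,1}$. We do not settle that case.

Our starting point is the transfer principle used by Clinch, Nixon, Schulze and Whiteley \cite{CNSW} to pair symmetry groups, which builds on \cite{CW,EJNSTW,SW}. A framework is regarded as a family of vectors, and each vector may be rescaled or inverted on its own without affecting rigidity. We use this freedom to put $K_{5,5}$ in a normal form that is valid for all curvatures at once, and to move between flat and curved spaces. Reading the same vectors with a definite form supplies the comparison needed for Theorem \ref{thm:pos}. The proof of that theorem also uses the stress kernel and mod 2 degree method of \cite{GHT}.

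Sections \ref{sec:back} and \ref{sec:transfer} give the definitions and the transfer lemmas. In Section \ref{sec:K55} we study $K_{5,5}$, which Connelly \cite{Con91} showed is not generically globally rigid in $\R^3$. Section \ref{sec:higher} completes the proof of Theorem \ref{thm:neg}. In Section \ref{sec:hyp} we prove Theorem \ref{thm:pos}, and we finish with some open questions.

\section{Frameworks in spaces of constant curvature}\label{sec:back}

\subsection{Pseudo-Euclidean frameworks}
The space $\R^{r,s}$ is $\R^{r+s}$ with the form $\ip xy=x^TJy$, where $J$ is diagonal with $r$ entries $1$ and $s$ entries $-1$. We call $\ip xx$ the \emph{norm} of $x$. The notation $x\cdot y$ and $|x|$ is reserved for the Euclidean product and length.

Frameworks $(G,p)$ and $(G,q)$ in $\R^{r,s}$ are \emph{equivalent} if $p_u-p_v$ and $q_u-q_v$ have the same norm for all $uv\in E$. They are \emph{congruent} if this holds for all $u,v\in V$. A framework is \emph{globally rigid} if all frameworks equivalent to it are congruent to it, and \emph{generic} if its coordinates are algebraically independent over $\Q$. Negating the form changes none of these notions, so $\R^{r,s}$ and $\R^{s,r}$ behave alike.

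\subsection{Vector frameworks}
Let $E^\circ$ consist of $E$ together with the pairs $vv$ for $v\in V$. A \emph{vector framework} is also a map $p:V\to\R^{r,s}$, but it is measured by inner products. Thus $p$ and $q$ are \emph{equivalent} if $\ip{p_u}{p_v}=\ip{q_u}{q_v}$ for all $uv\in E^\circ$, and \emph{congruent} if this holds for all $u,v\in V$. Global rigidity and genericity are defined as before.

The \emph{cone} $G\star c$ is obtained by joining a new vertex $c$ to every vertex of $G$. A vector framework of $G$ is the same thing as an ordinary framework of $G\star c$ with $c$ at the origin, and the two notions of global rigidity agree.

\subsection{Pseudo-spheres and hyperbolic space}
Put
\[
\bS^{r,s}=\{x\in\R^{r+1,s}:\ip xx=1\}.
\]
Up to the sign of the metric, $\bS^{d-1,1}$ is de Sitter space, $\bS^{1,d-1}$ is anti-de Sitter space, and $\bH^d$ is one sheet of $\bS^{0,d}$. A framework in one of these spaces is a vector framework whose vectors lie in that space. It is \emph{generic} if it is obtained by rescaling the vectors of a generic vector framework.

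In every setting the generic frameworks are dense. We say that $G$ is \emph{mixed} if the globally rigid realisations and the remaining realisations both have non-empty interior. A mixed graph shows that global rigidity is not a generic property.

\section{Transfer of global rigidity}\label{sec:transfer}

The first lemma is the global form of the rescaling and partial inversion used in \cite{CNSW}. Both lemmas of this section are essentially known; compare \cite{CW,GT}.

\begin{lem}\label{lem:scale}
Let $p$ be a vector framework and let $c_v$, $v\in V$, be non-zero real numbers. Then $p$ is globally rigid if and only if $(c_vp_v)_{v\in V}$ is.
\end{lem}

\begin{proof}
The bijection $q\mapsto(c_vq_v)$ multiplies each $\ip{q_u}{q_v}$ by $c_uc_v$. It therefore preserves equivalence and congruence.
\end{proof}

A vector framework equivalent to a framework on $\bS^{r,s}$ also lies on $\bS^{r,s}$. Hence global rigidity on $\bS^{r,s}$ is the same as global rigidity as a vector framework. This is also true in $\bH^d$ when $G$ is connected. Indeed, two points of $\bS^{0,d}$ have positive product exactly when they lie on the same sheet. So an equivalent vector framework lies on one sheet, and we may invert all its vectors if necessary.

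\begin{lem}\label{lem:cone}
Suppose that $G$ is mixed for vector frameworks in $\R^{r,s}$. Then $G\star c$ is mixed
\begin{itemize}
\item[(a)] for ordinary frameworks in $\R^{r,s}$;
\item[(b)] for vector frameworks in $\R^{r+1,s}$, and in $\R^{r,s+1}$;
\item[(c)] for frameworks on $\bS^{r,s}$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), translate $c$ to the origin.

For (b), let $p$ be a vector framework of $G\star c$ in which $p_c$ has non-zero norm. Let $\bar p_v$ be the orthogonal projection of $p_v$ to $p_c^\perp$. Then
\[
\ip{\bar p_u}{\bar p_v}=\ip{p_u}{p_v}-\frac{\ip{p_u}{p_c}\ip{p_v}{p_c}}{\ip{p_c}{p_c}}.
\]
By Witt's theorem, any equivalent framework $q$ can be moved by a linear isometry so that $q_c=p_c$. The components of the $q_v$ along $p_c$ are then prescribed. It follows that $p$ is globally rigid if and only if $\bar p$ is globally rigid in $p_c^\perp$. Locally, $p_c^\perp$ can be identified with $\R^{r,s}$ in a way that is continuous in $p_c$, and (b) follows.

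For (c), take $p_c$ of norm $1$ and put $p_v=\bar p_v+\mu p_c$ with $\mu$ large. All norms are then positive, so Lemma \ref{lem:scale} moves both open sets to $\bS^{r,s}$.
\end{proof}

\section{The graph $K_{5,5}$ in dimension three}\label{sec:K55}

In this section we prove the following.

\begin{thm}\label{thm:K55}
The graph $K_{5,5}$ is mixed in $\R^{2,1}$, on $\bS^{2,1}$ and on $\bS^{1,2}$.
\end{thm}

Throughout the section $\ip{\,}{\,}$ and $J$ refer to $\R^{2,1}$. For a symmetric matrix $M$ we write $M[x]=x^TMx$, and $\|M\|$ is the operator norm. The vertex classes are $a_0,\dots,a_4$ and $b_0,\dots,b_4$.

\subsection{A normal form for all curvatures}

Let $\kappa\in\R$. A \emph{$\kappa$-configuration} consists of vectors $a_0,\dots,a_4,b_1,\dots,b_4\in\R^{2,1}$ and real numbers $u_1,\dots,u_4$ with
\begin{equation}\label{eq:conf}
2u_j+\kappa u_j^2+\ip{b_j}{b_j}=0\qquad(1\le j\le4).
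\end{equation}
Its \emph{invariants} are the numbers
\[
\alpha_i=\ip{a_i}{a_i},\qquad c_{ij}=u_j+\ip{a_i}{b_j}\qquad(0\le i\le4,\ 1\le j\le4).
\]

If $\kappa=0$, put $b_0=0$. This gives a framework in $\R^{2,1}$ in which the edge $a_ib_0$ has norm $\alpha_i$ and the edge $a_ib_j$ has norm $\alpha_i-2c_{ij}$.

If $\kappa\neq0$, give $\R\oplus\R^{2,1}$ the form $\kappa^{-1}x_0y_0+\ip xy$ and take the vector framework
\[
\hat a_i=(1,a_i),\qquad \hat b_0=(1,0),\qquad \hat b_j=(1+\kappa u_j,b_j).
\]
By \eqref{eq:conf}, all five vectors $\hat b_j$ have norm $\kappa^{-1}$. The vector $\hat a_i$ has norm $\kappa^{-1}+\alpha_i$. Its product with $\hat b_0$ is $\kappa^{-1}$, and its product with $\hat b_j$ is $\kappa^{-1}+c_{ij}$. The ambient signature is $(3,1)$ for $\kappa>0$ and $(2,2)$ for $\kappa<0$.

In both cases, an isometry restoring the position of $b_0$ turns any equivalent framework into a $\kappa$-configuration with the same invariants.

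We now parametrise the invariants. A \emph{datum} is a tuple
\[
\D=(\kappa,\delta,\gamma_1,\dots,\gamma_4,\eta_0,\dots,\eta_4,\alpha_0,\dots,\alpha_4),
\]
where $\kappa,\delta,\alpha_i\in\R$ and $\gamma_j,\eta_i\in\R^3$, and where each of the quadruples $\gamma_1,\dots,\gamma_4$ and $\eta_1,\dots,\eta_4$ is affinely independent. The datum prescribes the invariants $\alpha_i$ and
\[
c_{ij}=\gamma_j\cdot\eta_i-\delta/2 .
\]
Define $\omega_j$ by $\sum\omega_j\gamma_j=0$ and $\sum\omega_j=1$.

A \emph{solution} of $\D$ is a pair $(T,z)$, where $T$ is a symmetric $3\times3$ matrix of signature $(2,1)$ and $z\in\R^3$, such that
\begin{align}
T[\gamma_j]&=2w_j-\kappa w_j^2 &&(1\le j\le4),\label{eq:B}\\
T^{-1}[\eta_i+z]&=\alpha_i &&(0\le i\le4).\label{eq:A}
\end{align}
Here and below $w_j=\gamma_j\cdot z+\delta/2$. The next lemma is a form of the description of bipartite frameworks by affine dependencies and quadrics in \cite{BR,Con91}.

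\begin{lem}\label{lem:normal}
The solutions of $\D$ correspond bijectively to the congruence classes of frameworks given by $\kappa$-configurations with the invariants prescribed by $\D$.
\end{lem}

\begin{proof}
Take such a configuration. The matrix with entries
\[
\ip{a_i-a_0}{b_j}=\gamma_j\cdot(\eta_i-\eta_0)
\]
has rank $3$. So the $a_i-a_0$ span $\R^{2,1}$, as do the $b_j$, and $\sum\omega_jb_j=0$. Hence $b_j=B\gamma_j$ for a unique invertible matrix $B$. Put $T=B^TJB$.

We have $\sum\omega_ju_j=\sum\omega_jc_{0j}=-\delta/2$, so there is a unique $z$ with $u_j=-w_j$ for all $j$. Now \eqref{eq:conf} becomes \eqref{eq:B}. Moreover $\ip{a_i}{b_j}=\gamma_j\cdot(\eta_i+z)$ for all $j$. This says that $B^TJa_i=\eta_i+z$, which gives \eqref{eq:A}.

Conversely, given a solution, choose $B$ with $T=B^TJB$ and use the same formulas to define a configuration. The pair $(T,z)$ determines the $u_j$ and all inner products among the $a_i$ and $b_j$, and it is determined by them. So it corresponds to exactly one congruence class.
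\end{proof}

Put $\Omega=\sum\omega_j\gamma_j\gamma_j^T$. Summing \eqref{eq:B} with the weights $\omega_j$ gives
\begin{equation}\label{eq:trT}
\tr(\Omega T)=\delta-\kappa\sum\omega_jw_j^2 .
\end{equation}
We will work near the regular tetrahedron
\[
\gamma^\circ=\big((1,1,1),\,(1,-1,-1),\,(-1,1,-1),\,(-1,-1,1)\big),
\]
for which $\omega_j=1/4$ and $\Omega=I$.

\subsection{A small solution}

If no three of $\eta_0,\dots,\eta_4$ are linearly dependent, then they lie on a unique conic, and this conic is nonsingular. It is given by an indefinite matrix $N_0$ with $N_0[\eta_i]=0$ for all $i$. We choose the sign of $N_0$ so that its signature is $(2,1)$.

A \emph{base datum} is a datum in which $\kappa=\delta=0$, $\gamma=\gamma^\circ$, no three of the $\eta_i$ are linearly dependent, and $\tr N_0^{-1}>0$. The $\alpha_i$ are arbitrary.

\begin{lem}\label{lem:small}
Let $\D_0$ be a base datum. For every sufficiently small $\varepsilon>0$, each datum that is close enough to $\D_0$ and has $\delta>0$ has exactly one solution with $\|T\|+|z|<\varepsilon$.
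\end{lem}

\begin{proof}
For $(\D,z)$ near $(\D_0,0)$, the five linear equations $S[\eta_i+z]=\alpha_i$ on a symmetric matrix $S$ are independent. Their solutions form a line $R+\tau N$, $\tau\in\R$. We may choose $R$ and $N$ to depend smoothly on $(\D,z)$, with $N=N_0$ at $(\D_0,0)$.

If $\|T\|$ is small then $\|T^{-1}\|$ is large. So the small invertible matrices satisfying \eqref{eq:A} are exactly
\[
T=\sigma(N+\sigma R)^{-1},
\]
where $\sigma=1/\tau$ is small and non-zero. Such a matrix has signature $(2,1)$ for $\sigma>0$ and signature $(1,2)$ for $\sigma<0$.

Substituting in \eqref{eq:B} gives four equations for $(\sigma,z)$, which are smooth also at $\sigma=0$. Whenever $\delta=0$ they are satisfied by $(\sigma,z)=(0,0)$. At $\D_0$ their linearisation at this point is
\[
\dot\sigma\,N_0^{-1}[\gamma_j]=2\gamma_j\cdot\dot z\qquad(1\le j\le4).
\]
Averaging gives $\dot\sigma\tr N_0^{-1}=0$, so $\dot\sigma=0$ and then $\dot z=0$. By the implicit function theorem, for $\D$ near $\D_0$ there is exactly one small pair $(\sigma,z)$ satisfying the equations. It depends smoothly on $\D$ and vanishes when $\delta=0$. By \eqref{eq:trT}, at $\D_0$ we have $\partial\sigma/\partial\delta=1/\tr N_0^{-1}>0$. So near $\D_0$ the numbers $\sigma$ and $\delta$ have the same sign, and the lemma follows.
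\end{proof}

As $\delta$ decreases to $0$ with $\kappa=0$, the vertices $b_j$ of this solution merge while the $a_i$ recede along a light cone. For $\delta<0$ the solution reappears in $\R^{1,2}$. Thus a single realisation is lost, whereas at an ordinary fold realisations are lost in pairs.

\subsection{Excluding other solutions}

We now choose a particular base datum $\D_1$. Let $\eta_i=\eta_0+\gamma^\circ_i$ for $1\le i\le4$. No three of these five points are collinear. Choose $\eta_0$ so that the origin lies on none of the planes through three of them; then no three are linearly dependent. Put $\alpha_0=-1$ and $\alpha_1=\dots=\alpha_4=-3$.

Averaging the equations $N_0[\eta_i]-N_0[\eta_0]=0$ gives $\tr N_0=0$. So $N_0$ has eigenvalues $\nu_1,\nu_2>0$ and $-(\nu_1+\nu_2)$, and hence $\tr N_0^{-1}>0$. Thus $\D_1$ is a base datum.

\begin{lem}\label{lem:bound}
Take a sequence of data converging to $\D_1$, and a solution $(T,z)$ of each. Then $T\to0$ and $z\to0$.
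\end{lem}

\begin{proof}
We omit the index of the sequence and write $C$ for constants independent of it. Let $S=T^{-1}$, $y=\eta_0+z$ and $\xi_i=\eta_i-\eta_0$. Then \eqref{eq:A} says
\begin{equation}\label{eq:y}
S[y]=\alpha_0,\qquad 2\xi_i\cdot Sy+S[\xi_i]=\alpha_i-\alpha_0\quad(1\le i\le4).
\end{equation}
Define $\mu_i$ by $\sum\mu_i\xi_i=0$ and $\sum\mu_i=1$, and put $\Omega'=\sum\mu_i\xi_i\xi_i^T$. Then
\[
\tr(\Omega'S)=\sum\mu_i\alpha_i-\alpha_0\longrightarrow-2 .
\]
Both $\Omega$ and $\Omega'$ tend to $I$. So we may assume that their eigenvalues lie in $[0.9,1.1]$, that $-3\le\tr(\Omega'S)\le-1$, and that $\alpha_0<0$.

Let $T$ have eigenvalues $\lambda_1\geq\lambda_2>0>-\lambda_3$, with orthonormal eigenvectors $e_1,e_2,e_3$. The bounds on $\tr(\Omega'S)$ give
\begin{align}
0.9\,(\lambda_1^{-1}+\lambda_2^{-1})&\le1.1\,\lambda_3^{-1}-1,\label{eq:up}\\
2.2\,\lambda_2^{-1}&\geq0.9\,\lambda_3^{-1}-3.\label{eq:down}
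\end{align}
From \eqref{eq:up} we obtain $\lambda_3\le1.1$, $\|S\|\le C/\lambda_3$, and
\[
\lambda_3\le\frac{11}{9}\cdot\frac{\lambda_1\lambda_2}{\lambda_1+\lambda_2}\le\frac{11}{36}(\lambda_1+\lambda_2).
\]
Consequently $\|T\|=\lambda_1$, and
\[
\tr(\Omega T)\geq0.9(\lambda_1+\lambda_2)-1.1\lambda_3\geq\lambda_1/2 .
\]
With \eqref{eq:trT} this gives
\begin{equation}\label{eq:key}
\|T\|=\lambda_1\le2|\delta|+C|\kappa|(1+|z|^2).
\end{equation}

We claim that $z$ is bounded. If not, pass to a subsequence on which $|z|\to\infty$. Since $\kappa\to0$, \eqref{eq:key} gives $\lambda_1=o(|z|^2)$. Write $y=\sum y_ke_k$. The last four equations of \eqref{eq:y} give $|Sy|\le C(1+\|S\|)\le C/\lambda_3$, and so $|y_3|\le C$. Since $S[y]<0$, it follows that
\begin{equation}\label{eq:cone}
y_1^2/\lambda_1+y_2^2/\lambda_2\le C/\lambda_3 .
\end{equation}
Therefore $\lambda_3\le C\lambda_1/(y_1^2+y_2^2)\to0$. By \eqref{eq:down} we eventually have $\lambda_2\le3\lambda_3$, and then \eqref{eq:cone} gives $|y_2|\le C$. After choosing the sign of $e_1$ we thus have
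\[
T=\lambda_1e_1e_1^T+o(1),\qquad z=\rho e_1+O(1),\qquad\rho\to+\infty .
\]
Put $g_j=\gamma_j\cdot e_1$, so that $w_j=\rho g_j+O(1)$. Then \eqref{eq:B} becomes
\[
(\lambda_1+\kappa\rho^2)\,g_j^2=2\rho g_j+o(\rho)\qquad(1\le j\le4).
\]
We may assume that $e_1$ converges. The limits of the $g_j$ have sum zero and are not all zero, so one is positive and another is negative. Hence $\lambda_1+\kappa\rho^2$ is eventually both positive and negative. This contradiction proves the claim.

Now \eqref{eq:key} gives $T\to0$. By \eqref{eq:B} each $w_j$ tends to $0$, and so $z\to0$.
\end{proof}

\subsection{The two open sets}

\begin{proof}[Proof of Theorem \ref{thm:K55}]
By Lemmas \ref{lem:small} and \ref{lem:bound}, every datum near $\D_1$ with $\delta>0$ has exactly one solution.

We next find data with at least two solutions. Let $T^*=\operatorname{diag}(1,1,-2)$ and $S^*=(T^*)^{-1}$. Let $\D_2$ be a base datum whose $\eta_i$ are close to those of $\D_1$, with $\alpha_i=S^*[\eta_i]$. Since $T^*[\gamma_j^\circ]=0$ for all $j$, the pair $(T^*,0)$ is a solution of $\D_2$.

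The linearisation of \eqref{eq:B} at this solution is $\dot T[\gamma_j^\circ]=2\gamma^\circ_j\cdot\dot z$. It says that $\tr\dot T=0$ and determines $\dot z$ from $\dot T$, so it defines a space of dimension five. The linearisation of \eqref{eq:A} says that the polynomial
\[
\eta\longmapsto-(S^*\dot TS^*)[\eta]+2\eta\cdot S^*\dot z
\]
vanishes at $\eta_0,\dots,\eta_4$. This polynomial determines $(\dot T,\dot z)$. So these polynomials form a five-dimensional space, which does not depend on the $\eta_i$. We choose the $\eta_i$ so that no non-zero member of it vanishes at all five. By the implicit function theorem, every datum near $\D_2$ then has a solution near $(T^*,0)$. If $\delta>0$, Lemma \ref{lem:small} provides a second one.

We now have two open sets of data. Each contains data with $\kappa=0$, and data with $\kappa\neq0$ arbitrarily small and of either sign. By Lemma \ref{lem:normal}, the frameworks arising from the first set are globally rigid, and those arising from the second are not.

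Fix one of these frameworks, together with its $\kappa$ and its matrix $B$. Any nearby framework can be brought to a nearby $\kappa$-configuration. For $\kappa=0$ we translate $b_0$ to the origin. For $\kappa\neq0$ we rescale the five vectors $\hat b_j$ to have norm $\kappa^{-1}$, move $\hat b_0$ to $(1,0)$ by an isometry close to the identity, and rescale each $\hat a_i$ to have first coordinate $1$. By Lemma \ref{lem:scale} this does not affect global rigidity. From the new configuration we read off, in order,
\[
\gamma_j=B^{-1}b_j,\qquad\delta=-2\sum\omega_ju_j,\qquad z\ \text{from}\ u_j=-w_j,\qquad\eta_i=B^TJa_i-z,
\]
and $\alpha_i=\ip{a_i}{a_i}$. These depend continuously on the framework, so the new datum lies in the same open set. Thus both kinds of framework have non-empty interior.

Taking $\kappa=0$ proves the theorem in $\R^{2,1}$. For small $\kappa\neq0$, all ten norms have the sign of $\kappa$. If $\kappa>0$, rescaling gives frameworks on $\bS^{2,1}$. If $\kappa<0$, negating the form and rescaling gives frameworks on $\bS^{1,2}$.
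\end{proof}

\section{Higher dimensions}\label{sec:higher}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
The case $d=3$ is Theorem \ref{thm:K55}, together with negation of the form for $\R^{1,2}$.

By Theorem \ref{thm:K55} and Lemma \ref{lem:scale}, $K_{5,5}$ is mixed for vector frameworks in $\R^{3,1}$ and $\R^{2,2}$. Negating the form gives the same in $\R^{1,3}$. Let $d\geq4$. Every pair $(r,s)$ with $r,s\geq1$ and $r+s=d$ is obtained from $(3,1)$, $(2,2)$ or $(1,3)$ by increasing a coordinate $d-4$ times. By Lemma \ref{lem:cone}(b), $G_{d-1}$ is mixed for vector frameworks in $\R^{r,s}$. By Lemma \ref{lem:cone}(a) and (c), $G_d$ is mixed in $\R^{r,s}$ and on $\bS^{r,s}$.
\end{proof}

\section{Hyperbolic space and the de Sitter plane}\label{sec:hyp}

We will prove a statement about vector frameworks which includes Theorem \ref{thm:pos}.

\begin{thm}\label{thm:vector}
Let $(G,p)$ be a generic vector framework in $\R^{r,s}$, where $r+s=d+1\geq2$. Suppose that one of the following holds.
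\begin{itemize}
\item[(a)] $s=0$.
\item[(b)] $r=1$, the set $X$ of vertices of positive norm induces a connected subgraph, and every other vertex has a neighbour in $X$.
\item[(c)] $(r,s)=(2,1)$.
\end{itemize}
Then $(G,p)$ is globally rigid if and only if $G$ is generically globally rigid in $\R^d$.
\end{thm}

Part (a) is known, and serves to connect the other parts with Euclidean space. Vectors of negative norm in $\R^{1,d}$ represent oriented hyperplanes of $\bH^d$, so part (b) also covers hyperbolic point-hyperplane frameworks.

Put $D=d+1$. If $|V|\le D$, then every symmetric matrix close to the Gram matrix of $p$ is also a Gram matrix in $\R^{r,s}$. Both conditions in the theorem then say that $G$ is complete. From now on we assume $|V|>D$.

\subsection{Stress kernels}

The two lemmas of this subsection are the arguments of \cite{Con05} and \cite{GHT}. We include them to show that they hold in every signature.

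Regard $p$ as a $V\times D$ matrix and let $\Gamma(p)=pJp^T$ be its Gram matrix. Let $\pi$ restrict a symmetric $V\times V$ matrix to its entries in $E^\circ$, and put $m=\pi\circ\Gamma$. A \emph{stress} of $p$ is a symmetric matrix $\Omega$, supported on $E^\circ$, with $\Omega p=0$. For any symmetric $\Omega$ we have
\begin{equation}\label{eq:stress}
\tr\big(\Omega\,d\Gamma_p(\dot q)\big)=2\tr(J\dot q^T\Omega p).
\end{equation}
So the stresses form the annihilator of the image of $dm_p$.

Let $K\subseteq\R^V$ be the intersection of the kernels of all stresses, and let $k=\dim K$. It contains the columns of $p$, so $k\geq D$. Write $\Sym^2K$ for the symmetric matrices with columns in $K$, and put $L=\pi(\Sym^2K)$. Consider the condition
\begin{equation}\tag{$*$}
k=D\quad\text{and}\quad\pi\text{ is injective on }\Sym^2K .
\end{equation}
This is a rank condition over the field $\Q(p)$, and it does not involve $J$. It is therefore the same for all generic $p$ in all signatures with $r+s=D$.

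\begin{lem}\label{lem:suff}
If $p$ is generic and $(*)$ holds, then $p$ is globally rigid.
\end{lem}

\begin{proof}
The Zariski closure of the image of $m$ is irreducible and defined over $\Q$. Since $p$ is generic, $m(p)$ is a smooth point of it, with tangent space the image of $dm_p$. If $m(q)=m(p)$, then the image of $dm_q$ lies in this tangent space. So every stress of $p$ is a stress of $q$, and $\Gamma(q)\in\Sym^2K$. Now $(*)$ gives $\Gamma(q)=\Gamma(p)$.
\end{proof}

Let $\overline\M=\Gamma(K^D)$. This is the closed set of matrices in $\Sym^2K$ with at most $r$ positive and at most $s$ negative eigenvalues. Those of rank $D$ form a manifold $\M$ of dimension $kD-\binom D2$, and $\Gamma:K^D\to\overline\M$ is a submersion onto $\M$ near $p$. Let $\Sigma$ be the variety of matrices in $\Sym^2K$ of rank less than $D$.

\begin{lem}\label{lem:local}
Suppose that $p$ is generic and globally rigid. Then $\pi:\M\to L$ is a local diffeomorphism at $\Gamma(p)$. Moreover, either $(*)$ holds or $\dim\Sigma\le\dim L-2$.
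\end{lem}

\begin{proof}
We first show that $dm_p(K^D)=L$. Let $x\in K$. Every stress annihilates $xx^T$, so $\pi(xx^T)=dm_p(\dot q)$ for some $\dot q$.

Take a stress $\Omega$ and any $V\times D$ matrix $h$. Since $p$ is generic, the dimensions of the stress space and of $K$ are constant near $p$. So $\Omega$ and $x$ extend smoothly along the path $p+\epsilon h$. Differentiating $\Omega p=0$ and $\Omega x=0$ gives $\dot\Omega p=-\Omega h$ and $\dot\Omega x=-\Omega\dot x$. As $\dot\Omega$ is supported on $E^\circ$, equation \eqref{eq:stress} yields
\[
0=-x^T\Omega\dot x=\tr(\dot\Omega xx^T)=2\tr(J\dot q^T\dot\Omega p)=-2\tr(J\dot q^T\Omega h).
\]
This holds for every $h$, so $\Omega\dot q=0$. Thus $\dot q\in K^D$. The vectors $\pi(xx^T)$ span $L$, so $dm_p(K^D)=L$.

It follows that $\pi:\M\to L$ is a submersion at $\Gamma(p)$. By global rigidity its fibre there is a single point, so it is a local diffeomorphism. If $k=D$, then $\M$ is open in $\Sym^2K$ and $(*)$ follows. If $k>D$, then $\dim\Sigma=\dim\M-(k-D+1)\le\dim L-2$.
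\end{proof}

We will show that in each case of Theorem \ref{thm:vector}, global rigidity implies $(*)$. This suffices, as follows. With Lemma \ref{lem:suff} it shows that global rigidity is equivalent to $(*)$ in each case. In case (a) it shows that $(*)$ holds exactly when $G\star c$ is generically globally rigid in $\R^{d+1}$. By Connelly and Whiteley \cite{CW}, this happens if and only if $G$ is generically globally rigid in $\R^d$.

So we suppose, for a contradiction, that $p$ is generic and globally rigid and that $(*)$ fails. Then $\dim\Sigma\le\dim L-2$ by Lemma \ref{lem:local}.

\subsection{Spherical and hyperbolic frameworks}

\begin{proof}[Proof of Theorem \ref{thm:vector}(a) and (b)]
We find a convex open set $U\subseteq L$, containing $m(p)$, over which $\pi:\overline\M\to L$ is proper but not surjective.

In case (a) take $U=L$. The diagonal of a positive semidefinite matrix bounds all its entries, which gives properness. The point $-m(p)$ is not in the image.

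In case (b) take
\[
U=\{\lambda\in L:\lambda_{vv}>0\text{ for all }v\in X\}.
\]
Let $m(q)$ range over a compact subset of $U$. Fix $v_0\in X$, and apply an isometry so that $q_{v_0}$ lies on the first axis. Then $q_{v_0}$ is bounded. Suppose that $u\in X$, that $q_u$ is bounded, and that $uv\in E$. The norm of $q_u$ is bounded away from $0$, so the form is uniformly negative definite on $q_u^\perp$. Hence $\lambda_{uv}$ and $\lambda_{vv}$ bound $q_v$. By the hypothesis on $X$, all the $q_v$ are bounded, and properness follows.

Now read the vectors $p_v$ with the Euclidean form, that is, consider $\lambda=\pi(pp^T)$. This point lies in $U$, and it satisfies $\lambda_{uu}\lambda_{vv}>\lambda_{uv}^2$ on every edge. In $\R^{1,d}$ the opposite weak inequality holds whenever $\lambda_{uu}>0$. So $\lambda$ is not in the image.

In both cases let $U'=U\setminus\pi(\Sigma\cap\overline\M)$. This set is open by properness. It is connected, since we have removed a semi-algebraic set of codimension at least two from a convex open set. Over $U'$, the map $\pi:\M\to L$ is a proper smooth map between manifolds of equal dimension. So the number of preimages of a regular value has constant parity. By global rigidity and Lemma \ref{lem:local}, $m(p)$ lies in $U'$ and is a regular value with one preimage. The point found above lies in $U'$ and has none. This is a contradiction.
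\end{proof}

\subsection{The de Sitter plane}

In case (c) the map $\pi$ need not be proper. We show that a realisation which passes through infinity returns with the same signature, in contrast with Lemma \ref{lem:small}. Completed configuration curves are used in a similar spirit for the sphere in \cite{GGS}.

Let $\mathbb F$ be the field of convergent real Laurent series in $\epsilon$, and let $\cO$ be its subring of power series.

\begin{lem}\label{lem:lattice}
Let $G$ be $2$-connected with at least four vertices. Let $Q$ be a symmetric $V\times V$ matrix of rank $3$ over $\mathbb F$, whose entries in $E^\circ$ lie in $\cO$. Suppose that at most one of the elements
\[
Q_{vv}\quad(v\in V),\qquad Q_{uu}Q_{vv}-Q_{uv}^2\quad(uv\in E)
\]
is not a unit of $\cO$. If $Q$ has different signatures for small positive and small negative $\epsilon$, then all its entries lie in $\cO$.
\end{lem}

\begin{proof}
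Write $Q$ as the Gram matrix of vectors $q_v$ spanning a non-degenerate three-dimensional quadratic space $W$ over $\mathbb F$. Delete the vertex or edge that gives a non-unit, if there is one. The remaining graph $G'$ is connected and has an edge.

Let $uv$ be an edge of $G'$. Then $W$ has an orthogonal basis $q_v,e,f$ in which $q_v$ and $e$ have unit norms and $\cO q_v+\cO e=\cO q_u+\cO q_v$. Since the signature changes, the norm of $f$ has odd order in $\epsilon$. We scale $f$ so that this order is $1$.

Terms whose orders have different parity cannot cancel. Therefore
\[
\Lambda_v:=\{x\in W:\ip xx\in\cO,\ \ip x{q_v}\in\cO\}=\cO q_u+\cO q_v+\cO f .
\]
The right-hand side is symmetric in $u$ and $v$, so $\Lambda_u=\Lambda_v$. As $G'$ is connected, all its vertices give the same lattice $\Lambda$. The form takes values in $\cO$ on $\Lambda$. Every vertex $w$ of $G$ lies in $G'$ or has a neighbour there, so $q_w\in\Lambda$. The lemma follows.
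\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vector}(c)]
The graph $G$ is $2$-connected. Otherwise we could reflect one side of a separation in a general plane, through the cut vertex if there is one, and obtain an equivalent framework that is not congruent to $p$.

For $\lambda\in L$, let $n(\lambda)$ be the number of preimages of $\lambda$ in $\M$. The globally rigid frameworks form a semi-algebraic set defined over $\Q$, so the generic point $p$ lies in its interior. With Lemma \ref{lem:local}, this gives $n=1$ near $m(p)$. Also $n=0$ near $\pi(-pp^T)$, because $\R^{2,1}$ has no negative definite plane.

Consider the polynomials $\lambda_{vv}$ and $\lambda_{uu}\lambda_{vv}-\lambda_{uv}^2$, for $v\in V$ and $uv\in E$, as functions on $L$. Evaluate them on $\pi(pMp^T)$, where $M$ is a variable symmetric $3\times3$ matrix. Since any three of the $p_v$ are independent, this gives pairwise non-proportional linear forms and quadratic forms of rank three. So the polynomials are irreducible and pairwise coprime.

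Let $\mathcal Y$ be the complex variety of matrices of rank at most $3$ in the complexification of $\Sym^2K$. Its dimension is $\dim L$. Choose a real line $\ell\subseteq L$ which meets both open sets found above and is otherwise general. Then:
\begin{itemize}
\item[(i)] $\ell$ misses $\pi(\Sigma)$;
\item[(ii)] at each point of $\ell$, at most one of the above polynomials vanishes;
\item[(iii)] all but finitely many points of the complexified line have finite preimage in $\mathcal Y$.
\end{itemize}
Take the components of the preimage of this line in $\mathcal Y$ that dominate it. By (iii) they are curves. Let $Y$ be the smooth projective real curve, possibly disconnected, obtained by normalising and completing their union. Let $Z$ be the set of real points of $Y$ lying over finite points of $\ell$. Then $Z$ is a $1$-manifold, and $Z\to\ell$ is proper.

At all but finitely many points of $Z$ the corresponding real matrix is finite. By (i) it has rank $3$, so its signature is locally constant. At each remaining point, expansion in a real local parameter gives a matrix $Q$ over $\mathbb F$ with an entry outside $\cO$. By (ii) and Lemma \ref{lem:lattice}, the signature is the same on both sides of that point.

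Hence the closure of the set where the signature is $(2,1)$ is a union of components of $Z$. It maps properly to $\ell$. For all but finitely many $\lambda\in\ell$, the value $\lambda$ is regular for this map and has $n(\lambda)$ preimages. So $n(\lambda)$ has the same parity for all these $\lambda$. This contradicts the fact that $n=1$ on one interval of $\ell$ and $n=0$ on another.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
A disconnected graph has no globally rigid realisation in any of these spaces, so assume that $G$ is connected. By Lemma \ref{lem:scale} and the remarks after it, we may replace $p$ by a generic vector framework in which all norms are positive. Now apply Theorem \ref{thm:vector}(b) for $\bH^d$, and Theorem \ref{thm:vector}(c) for $\bS^{1,1}$.
\end{proof}

\subsection{Combinatorial consequences}

A graph on at least four vertices is generically globally rigid in $\R^2$ if and only if it is $3$-connected and remains generically rigid in $\R^2$ after the deletion of any edge \cite{Con05,Hen,JJ}. Theorem \ref{thm:pos} therefore gives the following.

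\begin{cor}
Let $(G,p)$ be a generic framework in the hyperbolic plane or the de Sitter plane, with at least four vertices. Then $(G,p)$ is globally rigid if and only if $G$ is $3$-connected and $G-e$ is generically rigid in $\R^2$ for every edge $e$.
\end{cor}

By Theorem \ref{thm:neg}, no criterion in terms of the graph alone is possible in de Sitter space of dimension three or more.

\section{Further work}

\noindent 1. \emph{The Minkowski plane.} The small solution of Lemma \ref{lem:small} leaves $\R^{2,1}$ because $J$ and $-J$ have different signatures. This is false in $\R^{1,1}$, and we do not know whether global rigidity is a generic property there. Parity considerations suggest looking for a mixed graph among those with an odd number, greater than one, of complex realisations. See \cite{DNS,JO} for such realisation numbers.\medskip

\noindent 2. \emph{Mixed graphs.} It would be interesting to describe the mixed graphs in $\R^{2,1}$. In particular, can a minimally rigid graph be mixed? Such a graph would show that Hendrickson's redundant rigidity condition \cite{Hen} is not necessary for global rigidity in Minkowski space.\medskip

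\noindent 3. \emph{Symmetry.} Global rigidity under forced symmetry has recently been studied in \cite{CKST}. Lemma \ref{lem:scale} applies to the partial inversions of \cite{CNSW}, so it is natural to ask for symmetric versions of Theorem \ref{thm:vector} that respect the group pairings found there.

\begin{thebibliography}{99}

\bibitem{BR} E. Bolker and B. Roth, \emph{When is a bipartite graph a rigid framework?}, Pacific Journal of Mathematics, 90 (1980) 27--44.

\bibitem{CNSW} K. Clinch, A. Nixon, B. Schulze and W. Whiteley, \emph{Pairing symmetries for Euclidean and spherical frameworks}, arXiv:1906.00578 (2019).

\bibitem{Con91} R. Connelly, \emph{On generic global rigidity}, in Applied Geometry and Discrete Mathematics, DIMACS Series 4, AMS, 1991, 147--155.

\bibitem{Con05} R. Connelly, \emph{Generic global rigidity}, Discrete and Computational Geometry, 33 (2005) 549--563.

\bibitem{CW} R. Connelly and W. Whiteley, \emph{Global rigidity: the effect of coning}, Discrete and Computational Geometry, 43 (2010) 717--735.

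\bibitem{CKST} J. Cruickshank, Cs. Kir\'aly, B. Schulze and S. Tanigawa, \emph{On unique realisations of graphs under symmetry constraints}, arXiv:2611.32559 (2026).

\bibitem{DNS} S. Dewar, A. Nixon and B. Smith, \emph{Odd realisation numbers of rigid graphs}, arXiv:2611.12245 (2026).

\bibitem{EJNSTW} Y. Eftekhari, B. Jackson, A. Nixon, B. Schulze, S. Tanigawa and W. Whiteley, \emph{Point-hyperplane frameworks, slider joints, and rigidity preserving projective transformations}, Journal of Combinatorial Theory, Series B, 135 (2019) 44--74.

\bibitem{GGS} M. Gallet, G. Grasegger and J. Schicho, \emph{Counting realizations of Laman graphs on the sphere}, Electronic Journal of Combinatorics, 27:2 (2020) P2.5.

\bibitem{GHT} S. Gortler, A. Healy and D. Thurston, \emph{Characterizing generic global rigidity}, American Journal of Mathematics, 132 (2010) 897--939.

\bibitem{GT} S. Gortler and D. Thurston, \emph{Generic global rigidity in complex and pseudo-Euclidean spaces}, in Rigidity and Symmetry, Fields Institute Communications 70, Springer, 2014, 131--154.

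\bibitem{Hen} B. Hendrickson, \emph{Conditions for unique graph realizations}, SIAM Journal on Computing, 21 (1992) 65--84.

\bibitem{JJ} B. Jackson and T. Jord\'an, \emph{Connected rigidity matroids and unique realizations of graphs}, Journal of Combinatorial Theory, Series B, 94 (2005) 1--29.

\bibitem{JO} B. Jackson and J. Owen, \emph{Equivalent realisations of a rigid graph}, Discrete Applied Mathematics, 256 (2019) 42--58.

\bibitem{Sax} J. Saxe, \emph{Embeddability of weighted graphs in $k$-space is strongly NP-hard}, Proceedings of the 17th Allerton Conference, 1979, 480--489.

\bibitem{SW} B. Schulze and W. Whiteley, \emph{Coning, symmetry and spherical frameworks}, Discrete and Computational Geometry, 48 (2012) 622--657.

\end{thebibliography}

\end{document}
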